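# Minimum degree is the only obstruction: universal hitting times for superpositions of random graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Add independent Bernoulli random graphs $G(x_1,q_1),G(x_2,q_2),\dots$ one at a time, each on a uniformly random subset of an $n$-element set. We prove that, with high probability, as soon as the union has minimum degree at least $k$, it is $k$-connected and contains $\lfloor k/2\rfloor$ edge-disjoint Hamilton cycles, plus a further matching of size $\lfloor n/2\rfloor$ if $k$ is odd. Nothing is assumed about the number, sizes or densities of the layers. We prove corresponding results for layers of arbitrary shape and compute limiting probabilities. We also determine the connectivity threshold of the union on its covered vertices, answering a question of Ardickas and Bloznelis.

## 1. Introduction

Let $V=[n]$. A *layer* is a random graph on $V$ of one of two kinds.

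* A *Bernoulli layer* with parameters $(x,q)$ is obtained by choosing a uniformly random $x$-subset of $V$, its *community*, and joining each pair in it independently with probability $q$.
* A *fixed-shape layer* is $\pi(F)$, where the *shape* $F$ is a given graph on $V$ and $\pi$ is a uniformly random permutation.

For independent layers $H_1,\dots,H_m$, put $G_t=H_1\cup\dots\cup H_t$. Let $b_i$ be the probability that a given vertex is non-isolated in $H_i$, and put
$$a_i=1-b_i,\qquad A_t=a_1\cdots a_t .$$
For a Bernoulli layer, $nb=x\,h(x,q)$, where $h(x,q)=1-(1-q)^{(x-1)_+}$ and $0^0=1$. For a fixed-shape layer, $nb$ is the number of non-isolated vertices of $F$.

A graph has **property $\mathcal P_k$** if it is $k$-connected and contains $\lfloor k/2\rfloor$ edge-disjoint Hamilton cycles and, when $k$ is odd, a matching of size $\lfloor n/2\rfloor$ that is edge-disjoint from them. This property forces minimum degree $\delta\ge k$.

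### Previous results

When every layer is a single edge, we have the Erdős–Rényi process. With high probability (whp), it acquires $\mathcal P_k$ exactly when its minimum degree reaches $k$. This combines theorems of Bollobás–Thomason [BT], Ajtai–Komlós–Szemerédi [AKS], Bollobás [Bo] and Bollobás–Frieze [BF]. For larger layers, the following is known.

* Ardickas and Bloznelis [AB] found the connectivity threshold for Bernoulli layers whose parameters have a limit law with $\mathbb E[Xh(X,Q)\ln(1+X)]<\infty$. They showed that their formula can fail without this condition. The critical window was found in [BMV], and the $k$-connectivity threshold, under further moment conditions, in [ABV].
* Bloznelis [Bl] treated layers of arbitrary shape. His connectivity theorem assumes uniform integrability of $s\ln(1+s)$, where $s$ is the number of non-isolated vertices of a typical layer. His $k$-connectivity theorem assumes a bounded moment of $s$ of order at least $k+1$.
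* Bergman and Leskelä [BL] found the connectivity threshold for cliques whose sizes have a bounded second moment or are all equal.
* Rybarczyk [Ry] obtained thresholds for $k$-connectivity, perfect matchings and Hamiltonicity for cliques of sizes $\mathrm{Bin}(n,p_i)$ with $\max p_i=o(1/\ln n)$.
* For cliques of one fixed size, Poole [Po] found the Hamiltonicity threshold. Bal, Berkowitz, Devlin and Schacht [BBDS] proved the hitting-time version he conjectured.

As far as I know, no matching or Hamiltonicity threshold was known for the general model of [AB], and no hitting-time theorem was known for it, even for connectivity.

### New results

**Theorem 1.** For every $k\ge1$ there is a sequence $\eta_k(n)\to0$ with the following property. For every $m$ and all Bernoulli layers $H_1,\dots,H_m$, with probability at least $1-\eta_k(n)$, every $G_t$ with $\delta(G_t)\ge k$ has property $\mathcal P_k$.

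In Theorems 2 and 3, "whp" and $o(1)$ are likewise uniform over all admissible layers.

**Theorem 2.** Fix $k\ge1$ and $\varepsilon>0$. Let $H_1,\dots,H_m$ be fixed-shape layers, each with at most $(1-\varepsilon)n$ non-isolated vertices.

(a) Whp every $G_t$ with $\delta(G_t)\ge k$ is $k$-connected.

(b) Let $d=d(n)=o(\ln n)$. Suppose each shape $F_i$ has a subgraph of maximum degree at most $d$ in which every vertex $v$ has degree at least $\min(k,\deg_{F_i}v)$. Then whp every $G_t$ with $\delta(G_t)\ge k$ has property $\mathcal P_k$.

Part (b) covers all shapes of maximum degree $o(\ln n)$, and disjoint unions of cliques of any sizes. The order $o(\ln n)$ is best possible. Indeed, $\lfloor0.4n\rfloor$ stars with $\lceil3\ln n\rceil$ leaves each give minimum degree at least $k$ whp, by Theorem 3(b), but their centres cover all edges, so no matching has more than $0.4n$ edges. Some restriction on size is also needed in Theorem 2, as a single perfect matching shows.

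To state the limiting probabilities, put
$$\mu_k=n\,\mathbb P\Big(\sum_{i\le m}\deg_{H_i}(1)<k\Big).$$
The summands are independent, so $\mu_k$ is explicit. In particular, $\mu_1=nA_m$ and $\mu_2=nA_m(1+\sum_i c_i/a_i)$, where $c_i=\mathbb P(\deg_{H_i}(1)=1)$.

**Theorem 3.** (a) For arbitrary Bernoulli layers,
$$1-\mu_1-o(1)\le\mathbb P(G_m\text{ is connected})\le(1+\mu_1)^{-1}+o(1).$$
Thus $G_m$ is whp connected if and only if $n\prod_i\big(1-x_ih(x_i,q_i)/n\big)\to0$.

(b) Fix $k$ and $\varepsilon>0$. For layers of either kind with all $a_i\ge\varepsilon$, we have $\mathbb P(\delta(G_m)\ge k)=e^{-\mu_k}+o(1)$.

By uniformity, these theorems apply conditionally when the parameters or shapes are random. For example, Theorem 1 covers binomial and passive random intersection graphs for all values of their parameters.

Our last theorem concerns the model of [AB]. Let $(X_i,Q_i)$ be independent copies of a fixed pair $(X,Q)$, and give $H_i$ the parameters $(\min(X_i,n),Q_i)$. Let $G^\circ$ be the restriction of $G_m$ to the union of the communities. Its connectivity threshold is asked for in [AB]. Put
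$$\kappa=\mathbb E[Xh(X,Q)],\qquad \tau=\mathbb E[X(X-1)Q(1-Q)^{X-2};\,X\ge2],\qquad\theta=ne^{-\kappa m/n}.$$

**Theorem 4.** Assume $\kappa>0$, $\mathbb E[Xh(X,Q)\ln(1+X)]<\infty$ and $m/n\to\infty$.

(a) $\mathbb P(G_m\text{ is Hamiltonian})=\exp(-\theta(1+\tau m/n))+o(1)$.

(b) If $\mathbb EX>\kappa$, then $\mathbb P(G^\circ\text{ is connected})=e^{-\theta}+o(1)$.

(c) Otherwise $\mathbb EX=\kappa$, so almost surely either $X=0$, or $X\ge2$ and $Q=1$. If $s$ is the least positive integer with $\mathbb P(X=s)>0$, then
$$\mathbb P(G^\circ\text{ is connected})=\exp\big(-m\,\mathbb P(X=s)\,e^{-s\kappa m/n}\big)+o(1).$$

### Method and notation

There are two main steps. Lemma 6 bounds the probability that a small set fails to expand in terms of the isolation probability $A_t$ alone. It develops the count of trees labelled by layers used in [BMV, Bl].

Proposition 11 then shows that *every* supergraph of the random union with enough small-set expansion has property $\mathcal P_k$. It uses Pósa's boosters and a union bound over sparse edge sets, in the spirit of [Kr]. Because it covers all supergraphs, the two steps need not be independent.

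Throughout, $k$ and $\varepsilon\le1/2$ are fixed, $n$ is large, and
$$L=\ln n,\qquad u=\lceil n/L^6\rceil .$$
We write $N_G[S]$ for the set $S$ together with its neighbours. If $U$ is a uniformly random $x$-subset of $V$, $p=x/n$ and $0\le z\le1$, then Hoeffding's comparison with sampling with replacement [Ho, Theorem 4] gives
$$\mathbb E\,z^{|S\cap U|}\le(1-p+pz)^{|S|}.\tag{1}$$

## 2. Reduction to sparse layers

Call a Bernoulli layer *sparse* if $xq\le L^2$, where we take $q=0$ if $x\le1$. Call a fixed-shape layer sparse if it has at most $knb$ edges. A sparse Bernoulli layer with $x\ge2$ satisfies $h(x,q)\ge\frac12\min(1,(x-1)q)\ge xq/(4L^2)$. Hence
$$x^2q\le4L^2nb\quad\text{(sparse Bernoulli layers)},\qquad \mathbb P(vw\in H)\le\frac{4L^2b}{n}\quad\text{(all sparse layers)}.\tag{2}$$

We replace each $H_i$ by a sparse sublayer $H_i'$.

* In a Bernoulli layer with $xq>L^2$, keep each edge independently with probability $L^2/(xq)$.
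* In a shape $F$, let every vertex $v$ select $\min(k,\deg_Fv)$ incident edges, and keep the selected edges. For Theorem 2(b), select within the given subgraph.

Append single-edge layers, if necessary, until $\sum b_i'\ge L^2$. With primes referring to the sparse layers, define
$$t_0=\min\{t:A'_t\le n^{-0.9}\},\qquad t_1=\min\Big\{t:\sum_{i\le t}b'_i\ge L^2\Big\}.$$
These times are deterministic, $t_0\le t_1$, and $\sum_{i\le t_1}b_i'\le L^2+1$.

**Lemma 5.** (i) The expected number of vertices of degree less than $k$ in $G'_{t_1}$ is $o(1)$.

(ii) Outside a set of vertices $v$ of expected size $o(1)$, the replacement changes neither $\min(k,\deg_{G_t}v)$ nor $\min(k,\sum_{i\le t}\deg_{H_i}v)$, for any $t$.

(iii) For $t\le t_1$, the number $Z$ of isolated vertices of $G'_t$ satisfies $\mathbb EZ=nA'_t$ and $\mathbb E[Z(Z-1)]\le(1+o(1))(nA_t')^2$. In particular, whp $G'_{t_0-1}$ has an isolated vertex.

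*Proof.* (i) Given that $v$ is non-isolated in $H'_i$, a random neighbour of $v$ is uniform on $V\setminus\{v\}$. So all its neighbours in $H_i'$ lie in a given $(k-1)$-set with probability at most $1-b_i'/2$. The expectation is therefore at most $n^ke^{-L^2/2}$.

(ii) A vertex $v$ can be exceptional only if it is counted in (i), or if $\deg_{H_i'}v<\min(k,\deg_{H_i}v)$ for some $i\le t_1$. The latter requires a thinned Bernoulli layer, and such a layer has $b_i'\ge x_i/(2n)$. By Chernoff's bound, the probability for this layer is at most
$$\frac{x_i}{n}\,\mathbb P\big(\mathrm{Bin}(x_i-1,L^2/x_i)<k\big)\le2b_i'e^{-L^2/10}.$$
Now sum over $v$ and $i\le t_1$.

(iii) Two given vertices are both isolated in a fixed-shape layer with probability at most $a^2$. For a sparse Bernoulli layer with $x\ge2$, apply (1) with $z=(1-q)^{x-1}$. The probability is at most $a^2+p^2q(1-q)^{2x-3}$.

If $x\le n/2$, then $a\ge1/2$. If $x>n/2$, then $a\ge pz$ and $q\le1/2$. In both cases the second term is at most $8p^2qa^2$, which is at most $32L^2ba^2/n$ by (2). Multiplying over the layers gives the moment bound. The last assertion follows from Chebyshev's inequality. ∎

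Both $\mathcal P_k$ and $k$-connectivity are preserved by adding edges. Therefore, **in proving Theorems 1 and 2 we may assume that the layers are sparse and that $t_0\le t\le t_1$.** We now drop the primes.

## 3. Small sets expand

Call a layer *tame* if it is either

* a fixed-shape layer with $a\ge\varepsilon$ and maximum degree at most $6L^2$, or
* a sparse Bernoulli layer with $x>n/2$.

In this section $t_0\le t_1$ may be any integers.

**Lemma 6.** Fix an integer $K\ge1$. Let $H_1,\dots,H_{t_1}$ be tame, with $\sum b_i\le L^3$, and let $1\le r\le u$. The probability that there are sets $S\subseteq W$ with
$$|S|=r,\qquad|W|\le Kr,\qquad N_{G_{t_0}}[S]\subseteq W,\qquad G_{t_1}[W]\text{ connected}$$
is at most $n\,(A_{t_0}L^{6K})^r$.

*Proof.* Fix $S\subseteq W$, and put $w=|W|$ and $B=96L^2/\varepsilon^2$. In this proof a forest $T$ lies inside $W$, has no isolated vertices, and may be empty. Write $|T|$ for its number of edges and $c(T)$ for its number of components.

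For $i>t_0$, let $\mathcal E_i(T)$ be the event $T\subseteq H_i$. For $i\le t_0$, require in addition that all vertices of $S\setminus V(T)$ are isolated in $H_i$, and that $H_i$ has no edge from $S$ to $V\setminus W$.

If $(S,W)$ is as in the lemma, let $T_i$ be a maximal forest of $H_i[W]$. Then every $\mathcal E_i(T_i)$ holds, and $\sum_i|T_i|\ge w-1$.

We claim that
$$\mathbb P(\mathcal E_i(T))\le\rho_i\,b_i^{c(T)}(B/n)^{|T|},\qquad\text{where }\ \rho_i=\begin{cases}a_i^r\,e^{2wrBb_i/n},&i\le t_0,\\ 1,&i>t_0.\end{cases}\tag{3}$$

*Fixed-shape layers.* Let $v=|V(T)|=c(T)+|T|\le2|T|$. There are at most $(bn)^{c(T)}(6L^2)^{|T|}$ embeddings of $T$ in the shape. Each agrees with $\pi^{-1}$ with probability at most $(2/n)^v$. Given such an embedding, the $j\ge r-v$ vertices of $S\setminus V(T)$ are all isolated with probability at most
$$\Big(\frac{an}{n-v}\Big)^j\le a^r\varepsilon^{-v}(1-v/n)^{-r}\le a^r(2/\varepsilon)^v .$$
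Since $(4/\varepsilon)^v\le(16/\varepsilon^2)^{|T|}$, this proves (3).

*Bernoulli layers.* By (2), $q\le Bb/n$. Given the community $U$, the event $T\subseteq H$ has probability at most $q^{|T|}\le b^{c(T)}(B/n)^{|T|}$. It is independent of the pairs joining $S\cap U$ to $U\setminus W$, of which there are at least $|S\cap U|(x-w)$. By (1), requiring these pairs to be absent contributes a factor of at most
$$\big(1-p+p(1-q)^{x-w}\big)^r\le a^r(1-q)^{-wr}\le a^re^{2wrq}.$$
This proves (3).

Since $r\le u$ and $BL^3=O(L^5)$, we have $\prod_i\rho_i\le A_{t_0}^re^w$. Put $y=1/(20wL^3)$, so that $y\ge B/n$. There are at most $(ew)^{j+1}$ trees with $j$ edges inside $W$. A forest is a set of such trees, so
$$\sum_Tb_i^{c(T)}y^{|T|}\le\exp\Big(b_i\sum_{j\ge1}(ew)^{j+1}y^j\Big)\le e^{b_iw/L^3}.$$
Now sum the product of the bounds (3) over all families $(T_i)$ with $\sum|T_i|\ge w-1$. The pair $(S,W)$ has the stated properties with probability at most
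$$A_{t_0}^re^w\Big(\frac B{ny}\Big)^{w-1}\prod_ie^{b_iw/L^3}\le A_{t_0}^re^{2w}\Big(\frac{20BL^3w}{n}\Big)^{w-1}.$$
There are at most $(2en/w)^w$ pairs $(S,W)$ with $|W|=w$. The total is at most
$$nA_{t_0}^r\sum_{w\le Kr}(40e^3BL^3)^w\le n(A_{t_0}L^{6K})^r.\qquad∎$$

**Corollary 7.** Suppose in addition that $A_{t_0}\le n^{-0.8}$. Then whp every graph $G=G_t$ with $t_0\le t\le t_1$ and $\delta(G)\ge k$ satisfies
$$|N_G[S]|\ge(k+1)|S|\qquad\text{whenever }|S|\le u.\tag{E}$$

*Proof.* Let $S$ be a minimal violating set, and let $W=N_G[S]$. Then $|S|\ge2$, because $\delta(G)\ge k$. Also $G[W]$ is connected. Otherwise $S$ would split into two nonempty parts with disjoint closed neighbourhoods, and one part would violate (E). By Lemma 6 with $K=k+1$, such a set exists with probability at most $\sum_{r\ge2}n(n^{-0.8}L^{6K})^r=o(1)$. ∎

## 4. Large sets expand

A *star forest* is a vertex-disjoint union of stars, each with a designated centre and at least one leaf. The non-isolated vertices of any graph are spanned by a star forest: take a minimal edge cover.

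**Lemma 8.** Place uniformly at random a star forest of order at most $n/4$ whose stars have $d_1,d_2,\dots$ leaves. Let $S\subseteq W$, with $|S|=r\ge1$ and $|W|\le n/2$. The probability that no edge joins $S$ to $V\setminus W$ is at most
$$\exp\Big(-\frac1{16}\sum_j\min(1,rd_j/n)\Big).$$

*Proof.* Put $y_j=\frac1{16}\min(1/r,d_j/n)$ and $Y_j=\sum_{l\ge j}y_l\le1/64$. Examine the stars in order. For each star, reveal the image of its centre. If that image is outside $W$, reveal the images of its leaves, and declare success if one of them is in $S$.

Suppose there has been no success before star $j$. Let $n'$ be the number of vertices not yet revealed as images, and let $\rho\le r$ of them be in $S$. We prove by backward induction on $j$ that the conditional probability of never succeeding is at most $e^{-\rho Y_j}$. This is trivial after the last star.

The next centre lands in $S$ with probability $c=\rho/n'$. It lands outside $W$ with probability at least $1/4$. The probability $\sigma$ of success at this star therefore satisfies $\sigma\ge\frac14\big(1-(1-c)^{d_j}\big)$. Hence
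$$\sigma\ge c/4,\qquad\sigma\ge\tfrac18\min(1,\rho d_j/n)\ge2\rho y_j.$$
Without success, $\rho$ changes only if the centre lands in $S$, and then it drops by one. So the probability of never succeeding is at most
$$e^{-\rho Y_{j+1}}\big(1-\sigma+c(e^{Y_{j+1}}-1)\big)\le e^{-\rho Y_{j+1}}(1-\sigma/2)\le e^{-\rho Y_j}.$$
Take $j=1$ and $\rho=r$. ∎

Call a family of star forests *rich* if their orders sum to at least $\lambda n$ and all stars have at most $d$ leaves, where
$$d\le L,\qquad\lambda/d\to\infty,\qquad\lambda/\ln L\to\infty.$$

**Lemma 9.** Let $\Gamma$ be the union of a rich family of independently and uniformly placed star forests. Fix an integer $K\ge1$. With probability at least $1-e^{-u}$, we have $|N_\Gamma[S]|>K|S|$ whenever $u\le|S|\le n/(2K)$.

*Proof.* Delete stars so that each forest has order at most $n/4$ but keeps at least a fifth of its vertices. At least $\lambda n/10$ leaves remain. For $S\subseteq W$ with $|S|=r$ and $|W|=Kr$, Lemma 8 gives
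$$\mathbb P(N_\Gamma[S]\subseteq W)\le\exp\big(-\min(\lambda n/d,\lambda r)/160\big).$$
For $r\ge u$, the number of such pairs is at most
$$\min\big(4^n,(en/r)^{(K+1)r}\big)=\exp\big(O(\min(n,r\ln L))\big).$$
By richness, the product of the two bounds is at most $e^{-2r}$. Sum over $r\ge u$. ∎

## 5. From expansion to Hamilton cycles

The next lemma shows that few edges suffice to certify the expansion of small sets. It combines Hall's theorem with the standard device of taking a maximal non-expanding set.

**Lemma 10.** Let $\Gamma\subseteq G$ be graphs on $V$. Suppose that $|N_G[S]|\ge3|S|$ for $|S|\le2u$, and that $|N_\Gamma[S]|\ge7|S|$ for $u\le|S|\le2u$. Then there is a set $E$ of at most $3u$ edges of $G$ such that $|N_{\Gamma\cup E}[S]|\ge3|S|$ for $|S|\le u$.

*Proof.* Call a pair of vertex sets $(U,T)$ *good* if

* $|U|\le2u$,
* $T$ is a disjoint union of 3-element sets $T_v\subseteq N_G[v]$, for $v\in U$, and
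* $|N_\Gamma[U]\setminus T|\le3|U|$.

A good pair has $|N_\Gamma[U]|\le6|U|$, and hence $|U|<u$. The pair $(\emptyset,\emptyset)$ is good. Choose a good pair with $|U|$ as large as possible.

We claim that $|N_\Gamma[S]\setminus T|\ge3|S|$ for every $S\subseteq V\setminus U$ with $|S|\le u$. Suppose $S$ violates this, and put $U'=U\cup S$. Form the bipartite graph that joins three copies of each $v\in U'$ to $N_G[v]$. It satisfies Hall's condition. So the matching given by the sets $T_v$ can be enlarged along augmenting paths until all copies are matched. Augmentation keeps matched vertices matched, so the resulting set $T'$ contains $T$. Then $(U',T')$ is good, which contradicts maximality.

Let $E$ consist of the edges from $v$ to $T_v\setminus\{v\}$, for $v\in U$. If $|S|\le u$, then $N_{\Gamma\cup E}[S]$ has at least $3|S\cap U|$ vertices in $T$ and at least $3|S\setminus U|$ vertices outside $T$. ∎

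For the rest of this section put
$$K=k+7,\qquad\beta=\frac1{4K},\qquad\gamma=\frac{\beta^2}3.$$
A graph on $V$ is an *expander* if $|N[S]|\ge3|S|$ whenever $|S|\le\beta n$. It is *joined* if it has an edge between any two disjoint sets of at least $\beta n$ vertices each.

We use the standard consequence of Pósa's lemma ([Pó]; see [Kr]): **a connected non-Hamiltonian expander has at least $\beta^2n^2/2$ boosters.** A booster is a non-edge whose addition creates a Hamilton cycle or increases the length of a longest path.

A *reservoir* consists of a random graph $\Gamma$ and random pairs $f_1,\dots,f_M$, with $M/n\to\infty$, such that:

* **(R1)** whp $|N_\Gamma[S]|\ge K|S|$ whenever $u\le|S|\le\beta n$;
* **(R2)** given $\Gamma,f_1,\dots,f_{j-1}$, the pair $f_j$ lies in any prescribed set of at least $\gamma n^2$ pairs with probability at least $\gamma$.

Call a graph *receptive* if every supergraph of it on $V$ that satisfies (E) has property $\mathcal P_k$. Supergraphs of receptive graphs are receptive.

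**Proposition 11.** For any reservoir, whp $\Gamma\cup\{f_1,\dots,f_M\}$ is receptive.

*Proof.* Put $\ell=\lfloor k/2\rfloor$. Divide the pairs $f_j$ into $\ell+1$ consecutive batches of length $M'=\lfloor M/(\ell+1)\rfloor$.

*Step 1: a procedure that rarely fails.* Fix sets $E_1,\dots,E_\ell$ of at most $3u$ pairs each. The procedure tries to construct Hamilton cycles $C_1,\dots,C_\ell$. Write $R_j=C_1\cup\dots\cup C_{j-1}$.

In round $j\le\ell$, start with $(\Gamma\cup E_j)\setminus R_j$. If this graph is not an expander, *abort*; this does not count as failure. Otherwise add, one at a time, the pairs of batch $j$ that are not in $R_j$. If the result is Hamiltonian, let $C_j$ be its first Hamilton cycle in some fixed ordering. If not, *fail*. After round $\ell$, fail if the last batch, with $R_{\ell+1}$ removed, is not a joined graph.

Consider a moment in round $j$ at which the current graph is not Hamiltonian. If it is disconnected, each component has more than $\beta n$ vertices, so at least $\beta^2n^2$ pairs join different components. If it is connected, it has at least $\beta^2n^2/2$ boosters. In either case, at least $\gamma n^2$ of these useful pairs lie outside $R_j$. At most $2n$ useful additions make the graph Hamiltonian.

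Similarly, any two disjoint sets of at least $\beta n$ vertices have at least $\gamma n^2$ pairs between them outside $R_{\ell+1}$. By (R2), the probability of failure is at most
$$\ell\,\mathbb P\big(\mathrm{Bin}(M',\gamma)<2n\big)+4^n(1-\gamma)^{M'}\le e^{-n}.$$
There are at most $n^{6u\ell}=e^{o(n)}$ tuples $(E_1,\dots,E_\ell)$. So whp no tuple leads to failure and the expansion in (R1) holds. Fix such an outcome.

*Step 2: Hamilton cycles.* Let $G$ be a supergraph satisfying (E). By (R1),
$$|N_G[S]|\ge(k+1)|S|\qquad\text{whenever }|S|\le\beta n.\tag{4}$$
We choose $E_1,\dots,E_\ell\subseteq E(G)$ in turn. The graph $R_j$ is determined by the earlier choices and has maximum degree at most $k-2$. Deleting it reduces $|N[S]|$ by at most $(k-2)|S|$. Thus Lemma 10 applies to $\Gamma\setminus R_j\subseteq G\setminus R_j$. Together with (R1), it gives a set $E_j$ for which $(\Gamma\cup E_j)\setminus R_j$ is an expander.

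With these choices the procedure neither aborts nor fails. So $G$ has $\ell$ edge-disjoint Hamilton cycles, and both $G\setminus R_{\ell+1}$ and $G$ are joined.

*Step 3: connectivity and the matching.* Let $J$ be a joined graph and let $|U|\le3\beta n$. Let $S$ be the set of vertices of $J-U$ outside a largest component. Then
$$|S|<\beta n,\qquad N_J[S]\subseteq S\cup U.\tag{5}$$
The size bound is immediate if the largest component has at least $\beta n$ vertices. Otherwise some union of components has between $\beta n$ and $2\beta n$ vertices. It has no edge to the remaining vertices of $J-U$, which number at least $(1-5\beta)n$. This is impossible.

Take $J=G$ and $|U|<k$. By (4) and (5), $k|S|\le|U|$, so $S$ is empty. Hence $G$ is $k$-connected.

If $k$ is odd, take $J=G\setminus R_{\ell+1}$. By (4), $|N_J[S]|\ge2|S|$ whenever $|S|\le\beta n$. Suppose $J$ has no matching of size $\lfloor n/2\rfloor$. By the Tutte–Berge formula, there is a set $U$ such that $J-U$ has at least $|U|+2$ components. A joined graph has no independent set of size $2\lceil\beta n\rceil$, so $|U|\le3\beta n$. The set $S$ in (5) then satisfies both $|S|\ge|U|+1$ and $2|S|\le|S|+|U|$, a contradiction. ∎

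**Lemma 12.** Each of the following graphs is whp receptive:

(a) the union of a rich family of independently and uniformly placed star forests;

(b) a Bernoulli layer with $n-x\le u/2$ and $nq/\ln L\to\infty$.

*Proof.* In each case we find a reservoir that the graph contains whp.

(a) Split the forests into two groups, each of total order at least $\lambda n/3$. Let $\Gamma$ be the union of the first group. Lemma 9 gives (R1).

In each forest of the second group, choose one edge from each star before placement, and keep $\lfloor\gamma n/4\rfloor$ of these edges if there are more. List their images forest by forest as $f_1,\dots,f_M$. Then $M\ge\gamma\lambda n/(9(d+1))$, so $M/n\to\infty$. Given the past, $f_j$ is uniform among the pairs that avoid a known set of at most $\gamma n/2$ vertices. This excludes at most $\gamma n^2/2$ pairs, so (R2) holds.

(b) Condition on the community. The layer contains the union of two independent copies of $G(x,q/2)$ on it. Let $\Gamma$ be the first copy. If $S\subseteq W$, $|S|=r\ge u$ and $|W|=Kr\le n/4$, then $\mathbb P(N_\Gamma[S]\subseteq W)\le e^{-qnr/8}$. There are $e^{O(r\ln L)}$ such pairs, so (R1) holds.

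Generate the second copy from the first $Z$ terms of a sequence $f_1,f_2,\dots$ of independent uniform pairs in the community. Here $Z$ is an independent Poisson variable with mean $-\binom x2\ln(1-q/2)\ge qn^2/5$. Whp $Z\ge M:=\lfloor qn^2/10\rfloor$, and (R2) holds as in (a). ∎

## 6. Proofs of Theorems 1 and 2(b)

By Section 2, it suffices to prove that whp $G_{t_0}$ is receptive, and that whp the conclusion of Corollary 7 holds.

**Proof of Theorem 2(b).** The sparse layers are tame, so Corollary 7 applies. Since $\ln(1/a_i)\le b_i/\varepsilon$,
$$\sum_{i\le t_0}b_i\ge\varepsilon\ln(1/A_{t_0}).\tag{6}$$
The right side is at least $0.9\varepsilon L$. Star forests spanning the non-isolated vertices of the first $t_0$ shapes therefore form a rich family, because $d=o(L)$. Apply Lemma 12(a). ∎

**Proof of Theorem 1.** A Bernoulli layer is a uniformly placed copy of a random shape, namely $G(x,q)$ together with $n-x$ isolated vertices.

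*Expansion.* Reveal the shapes of the layers with $i\le t_1$ and $x_i\le n/2$. Let $\hat a_i,\hat b_i$ be the conditional parameters. The $\hat a_i$ are independent with means $a_i$, and $\hat a_i\ge1/2$ for every revealed shape. By Markov's inequality, whp
$$\prod_{i\le t_0}\hat a_i\le n^{-0.8},\qquad\sum_{i\le t_1}\hat b_i\le L^3.$$
Put $D=\lceil6L^2\rceil$. By (2), the expected number of vertices of degree at least $D$ in one shape is at most
$$x\frac{(xq)^D}{D!}\le x^2q\,2^{-D}\le4L^2nb\,2^{-D}.$$
The sum over $i\le t_1$ is $o(1)$. So whp all the conditioned layers are tame with $\varepsilon=1/2$, and Corollary 7 applies.

*Receptivity.* Suppose first that $a_i\le e^{-\sqrt L}$ for some $i\le t_0$. For this layer, $a=1-p+p(1-q)^{x-1}$. Hence $n-x\le ne^{-\sqrt L}\le u/2$ and $(1-q)^{x-1}\le2e^{-\sqrt L}$. Sparsity gives $q\le1/2$, so $nq\ge\sqrt L/3$. Apply Lemma 12(b).

Otherwise $w_i=\ln(1/a_i)<\sqrt L$ for all $i\le t_0$. Since $b_i\ge w_i/(1+w_i)$ and $\sum_{i\le t_0}w_i\ge0.9L$, we get $\sum_{i\le t_0}b_i\ge\sqrt L/2$.

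Let $\nu_i$ be the matching number of the $i$th shape. For $x\ge2$, put $q^*=\min(q,1/x)$ and count isolated edges in $G(x,q^*)\subseteq G(x,q)$. This gives
$$\mathbb E\nu\ge\binom x2q^*(1-q^*)^{2(x-2)}\ge\frac{x\,h(x,q)}{4e^2}\ge\frac{nb}{30}.$$
The variables $\nu_i/n$ are independent and lie in $[0,1]$. By Chebyshev's inequality, whp $\sum_{i\le t_0}\nu_i\ge n\sqrt L/120$. Given such shapes, their maximum matchings form a rich family with $d=1$. Apply Lemma 12(a). ∎

## 7. Proof of Theorem 2(a)

The shapes may now have vertices of very large degree. We need two more lemmas. In the first, $t_0\le t_1$ are arbitrary.

**Lemma 13.** Fix $\alpha>0$ and an integer $r_0>1/\alpha$. Let $H_1,\dots,H_{t_1}$ be fixed-shape layers with $a_i\ge\varepsilon$, $\sum b_i\le L^3$ and $A_{t_0}\le n^{-\alpha}$. The probability that some $G_t$ with $t_0\le t\le t_1$ has a component of order in $[r_0,n/2]$ is at most $n^{1-\alpha r_0+o(1)}$.

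*Proof.* Replace each component of each shape by a path on the same vertices. This preserves the vertex sets of the components of every $G_t$, and it makes the layers tame. For orders up to $u$, sum the bound of Lemma 6 with $K=1$. For larger orders, use Lemma 9 with $K=1$, $d=2$ and $\lambda=\varepsilon\alpha L$, which is permitted by (6). ∎

We return to sparse layers and the times $t_0,t_1$ of Section 2.

**Lemma 14.** Fix $r$ and $C$. Let $t\le t_1$ and suppose all $a_i\ge\varepsilon$. Let $\xi_1,\dots,\xi_t$ be independent random vectors with
$$\mathbb P(\xi_i\ne0)\le rb_i,\qquad\mathbb P(\xi_i=0)\le a_i^r+O(L^2b_i/n).$$
Let $J$ be a set of at most $C$ indices. The probability that at most $C$ of the vectors $\xi_i$ with $i\notin J$ are nonzero is at most $A_t^r\,n^{o(1)}$.

*Proof.* A given set $I$ with $|I|\le C$ is the set of nonzero indices outside $J$ with probability at most $(1+o(1))\varepsilon^{-2Cr}A_t^r\prod_{i\in I}rb_i$. Moreover, $\sum_{|I|\le C}\prod_{i\in I}rb_i\le(1+r(L^2+1))^C$. ∎

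Let $\mathcal M$ be the event that no pair is an edge in three of the layers $H_1,\dots,H_{t_1}$. By (2), it fails with probability $O(n^2(L^4/n)^3)=o(1)$.

**Claim A.** *Whp no edge of $G_{t_1}$ has both ends of degree less than $3k$ in $G_{t_0}$.*

On $\mathcal M$, at most $12k$ of the first $t_0$ layers have an edge at either end of such an edge $vw$. Sum over $vw$ and a layer $j$ containing it. Apply Lemma 14 to the degree vectors of $(v,w)$, with $J=\{j\}$. The resulting bound is
$$n^2\sum_{j\le t_1}\frac{4L^2b_j}{n}\,A_{t_0}^2\,n^{o(1)}\le n^{-0.8+o(1)}.$$

**Claim B.** *Whp there are no $U$ with $|U|<k$ and $t\in[t_0,t_1]$ such that $G_t-U$ has a component of order in $[2k,(n-|U|)/2]$.*

Fix $U$ and reveal $\pi_i^{-1}(v)$ for all $v\in U$ and $i\le t_1$. This determines $\sigma_i=\sum_{v\in U}\deg_{H_i}v$. On $\mathcal M$ we have $\sum\sigma_i\le2kn$, so we need only consider revealed data that satisfy this inequality.

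Given these data, the graphs $H_i-U$ are independent fixed-shape layers on $n'=n-|U|$ vertices. Deleting $U$ reduces the number of non-isolated vertices of $H_i$ by at most $2\sigma_i$. So the new parameters satisfy
$$b_i^*\le2b_i,\qquad\varepsilon/2\le a_i^*\le a_i+2\sigma_i/n\le a_ie^{2\sigma_i/(\varepsilon n)}.$$
Thus $\prod_{i\le t_0}a_i^*\le e^{4k/\varepsilon}n^{-0.9}\le(n')^{-0.8}$. Lemma 13 bounds the conditional probability by $n^{1-1.6k+o(1)}$. There are $O(n^{k-1})$ sets $U$, and the claim follows.

Now suppose $\delta(G_t)\ge k$ and $G_t-U$ is disconnected, where $|U|<k$. Its smallest component has at least two vertices. By Claim B, it has fewer than $2k$ vertices. Any edge in it then contradicts Claim A. ∎

## 8. Limiting probabilities

**Proof of Theorem 3.** By Lemma 5(ii), passing to sparse layers changes $\mu_k$ and $\mathbb P(\delta(G_m)\ge k)$ by $o(1)$. It does not decrease any $a_i$. If $m>t_1$, then $\mu_k=o(1)$ and whp $\delta(G_m)\ge k$, by Lemma 5(i). So assume that the layers are sparse and that $m\le t_1$.

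(a) By Theorem 1, it suffices to estimate $\mathbb P(Z=0)$, where $Z$ counts isolated vertices. Combine Lemma 5(iii) with the inequalities $(\mathbb EZ)^2/\mathbb EZ^2\le\mathbb P(Z>0)\le\mathbb EZ$.

(b) If $m<t_0$, both sides are $o(1)$, by Lemma 5(iii) and $\mu_k\ge nA_m$. Assume $m\ge t_0$. Let $Z$ now count the vertices $v$ with $\sum_{i\le m}\deg_{H_i}v<k$.

If $\delta(G_m)\ge k$, then $Z=0$. Conversely, if $Z=0$ and $\deg_{G_m}v<k$, then some edge $vw$ lies in two layers. On $\mathcal M$, the vertex $v$ is non-isolated in at most $2k$ layers. By (2) and Lemma 14, this has probability at most $n^2(L^4/n)^2A_mn^{o(1)}=o(1)$. Hence $\mathbb P(\delta(G_m)\ge k)=\mathbb P(Z=0)+o(1)$.

Fix $r$ vertices. Let $P_i$ be the law of their degree vector in $H_i$, and let $\bar P_i$ be the product of its marginals. We claim that
$$d_{TV}(P_i,\bar P_i)=O(L^2b_i/n).\tag{7}$$
The law $P_i$ describes the degrees of $r$ distinct uniform vertices in the shape, which may be random. We modify it in two steps.

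First, in a Bernoulli shape, resample each pair inside this $r$-set for one of its two ends. The degrees are then distributed as if they were read from $r$ independent copies of the shape. By (2), the vector changes with probability $O(L^2b_i/n)$.

Second, couple the distinct vertices with $r$ independent uniform vertices. Use the same tuple, unless the independent tuple has a repetition, in which case sample the distinct tuple afresh. A repetition has probability at most $r^2/n$. Given a repetition, every coordinate of either tuple is still uniform, so both degree vectors vanish except with probability at most $2rb_i$. This proves (7).

Consider the probability that all $r$ vertices are counted by $Z$. Replace $P_i$ by $\bar P_i$, one index at a time. The $i$th replacement matters only when at most $kr$ of the other vectors are nonzero. By (7), Lemma 14 applies to any mixture of the two laws. So the probability changes by at most $(L^2b_i/n)A_m^rn^{o(1)}$.

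After all replacements the probability is $(\mu_k/n)^r$. Since $A_m\le\mu_k/n$, the factorial moments satisfy $\mathbb E(Z)_r=(1+o(1))\mu_k^r$. Along a subsequence on which $\mu_k$ converges, the method of moments gives a Poisson limit. Along one on which $\mu_k\to\infty$, Chebyshev's inequality gives $Z>0$ whp. Thus $\mathbb P(Z=0)=e^{-\mu_k}+o(1)$. ∎

**Proof of Theorem 4.** We may assume $m\le m_*:=\lceil2nL/\kappa\rceil$. Indeed, part (a) at $m_*$ shows that for larger $m$, whp $G_m=G^\circ$ is Hamiltonian, and all three formulas then tend to 1.

Put $Y=Xh(X,Q)$. The numbers $b_i$ are now independent and identically distributed. The moment assumption gives
$$\begin{aligned}0\le\kappa-\mathbb E[nb_1]&\le\mathbb E[Y;X>n]=o(1/L),\\ \mathbb E[(nb_1)^2]&\le\kappa\sqrt n+n\,\mathbb E[Y;X>\sqrt n]=o(n/L).\end{aligned}\tag{8}$$
So $\sum b_i^2\to0$ and $\sum b_i-\kappa m/n\to0$ in probability. Consequently $\max b_i\to0$ and $\mu_1/\theta\to1$ in probability.

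(a) By dominated convergence and the law of large numbers, $\frac nm\sum c_i\to\tau$ in probability. If $\tau=0$, all $c_i$ vanish for $n\ge3$. In either case, $\mu_2/(\theta(1+\tau m/n))\to1$ in probability. Apply Theorems 1 and 3(b) conditionally on the parameters.

(b) In the same way, $\mathbb P(G_m\text{ is connected})=e^{-\theta}+o(1)$. The expected number of vertices in no community is
$$n\big(1-\mathbb E\min(X,n)/n\big)^m=o(\theta),$$
because $\mathbb EX>\kappa$ and $m/n\to\infty$. Pass to a subsequence on which $\theta$ is bounded or tends to infinity. In the first case, whp $G^\circ=G_m$. In the second, Lemma 5 and Chebyshev's inequality give at least $\theta/2$ isolated vertices whp. Most of them lie in $G^\circ$, which is therefore disconnected.

(c) Put $\varphi=m\,\mathbb P(X=s)e^{-s\kappa m/n}$. Let $Z$ count the communities of size $s$ that are disjoint from all the others. By (8) and the Bonferroni inequalities, for fixed $j$, a community misses $j$ given vertices with probability $1-j\kappa/n+o(1/(nL))$. Therefore
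$$\mathbb E(Z)_r=(1+o(1))\big(m\,\mathbb P(X=s)\big)^r\Big(1-\frac{rs\kappa}n+o\Big(\frac1{nL}\Big)\Big)^{m-r}=(1+o(1))\varphi^r.$$
As before, $\mathbb P(Z=0)=e^{-\varphi}+o(1)$. Whp at least two communities are nonempty, and then $Z>0$ implies that $G^\circ$ is disconnected.

It remains to show that, for bounded $\varphi$, whp $Z=0$ implies that $G^\circ$ is connected. In this case $\kappa m/n\ge L/s-O(1)$, so whp $A_m\le n^{-1/(s+1/2)}$. Apply Lemma 13 conditionally on the sizes, with $t_0=t_1=m$. Whp there is no component of order in $[s+1,n/2]$.

No component of $G^\circ$ has fewer than $s$ vertices. A component of order $s$ that is not counted by $Z$ equals at least two of the communities, and every other community either equals it or misses it. Since $s\ge2$, the expected number of such components is
$$O\big(m^2n^{-s}e^{-s\kappa m/n}\big)=O(\varphi m/n^s)=o(1).$$
So whp, if $Z=0$, every component of $G^\circ$ has more than $n/2$ vertices, and $G^\circ$ is connected. ∎
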